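# Saturation Time and Broadcast Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elsässer and Sauerwald showed that the cover time captures the runtime of randomized broadcast on dense graphs, up to logarithmic factors, and that it fails to do so on sparser ones. We define a parameter, the *saturation time*, that captures the broadcast time on every graph. It is given by an explicit matrix recursion. We obtain the following results.

- On any connected graph or strongly connected digraph with $n$ vertices, the broadcast time can be approximated within a factor $O(\log^9 n)$ in deterministic polynomial time. The same holds for the time needed to inform any given vertex from any other.
- The recursion also approximates the percolation threshold between any two vertices of a weighted digraph within $O(\log^9 n)$, and it bounds the expected size of an epidemic from both sides.
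- Two graphs that are not distinguished by the two-dimensional Weisfeiler–Leman algorithm have the same broadcast time up to a factor $O(\log^9 n)$.

The main step is a worst-case error bound for the Percus–Yevick approximation of statistical physics, which we use as a sieve for counting chordless paths.

## 1. Introduction

**Motivation.** In the *randomized broadcast* or *push* algorithm [9], one vertex starts with a rumor, and in every round each informed vertex passes it to a random neighbor. Which property of the graph determines how long this takes? Say that a parameter *captures* the broadcast time if, after a fixed normalization, the two agree up to a polylogarithmic factor. Following a suggestion of Chandra et al. [1], Elsässer and Sauerwald [8] examined the cover time of the random walk. They proved that it captures the broadcast time when the minimum degree is $\Theta(n)$. They also showed that it does not when the degree is polynomially smaller, and that the mixing time fails as well.

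For the cover time itself, the corresponding question is settled. Since simulation estimates the cover time without explaining it, the accepted test of a characterization was whether it can be evaluated in *deterministic* polynomial time. Matthews' bound [17] gives a factor $O(\log n)$. Kahn et al. [13] obtained $O((\log\log n)^2)$, and Ding, Lee and Peres [6] obtained a constant. The broadcast time is just as easy to simulate, but to our knowledge no deterministic polynomial-time $n^{o(1)}$-approximation was known, even for undirected graphs.

**Related Work.** Feige et al. [9] bounded the broadcast time in terms of the diameter and the maximum degree. For the push–pull variant, the optimal bounds in terms of conductance [2] and vertex expansion [11] are known. Effective resistance gives a lower bound through first-passage percolation [8, 16]. Each of these bounds is off by a polynomial factor on some graphs.

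In epidemiology, mean-field and message-passing equations give rigorous bounds on arbitrary networks [14, 23], but no general guarantee that the bounds are close. Feng, Fu and Guo [10] recently gave a randomized approximation scheme for the probability that two vertices are connected under percolation.

We borrow two ideas. The first is the Percus–Yevick closure of the Ornstein–Zernike equation [19], in the form used for continuum percolation [3, 4]. Its expansion into polygons with non-crossing diagonals is classical [24]. Rigorous low-density expansions of the underlying correlation functions appear in [12, 15]. The second idea is to treat a likely event as certain and to iterate. This is the closure operation of Razborov [21] and Rossman [22]. Our combination of first and second moments is also in the spirit of the Kahn–Kalai conjecture, proved by Park and Pham [18]. That theorem locates every threshold up to a logarithm, but through an optimization over set systems of exponential size.

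**Our Results.** We define the saturation time $\mathsf{SAT}(G)$, which is computable in deterministic polynomial time. We prove in Theorem 4.3 that the expected broadcast time of every strongly connected digraph satisfies
$$
\Omega\!\left(\frac{\mathsf{SAT}(G)}{\log^8 n}\right)\;\le\;\mathbf E[\mathsf{RBA}(G)]\;\le\;O\big(\mathsf{SAT}(G)\cdot\log n\big).
$$
The same bounds hold for the high-probability runtime and for each pair of vertices. They follow from a general result on directed percolation (Theorem 4.1).

A natural first attempt is to compute the expected number of transmission paths. This fails on two cliques joined by one edge. There the expectation is large after $O(\log n)$ rounds, although the rumor needs $\Omega(n)$ rounds in expectation to cross. The remedy is to call a pair of points *saturated* once a connection between them is likely, and to count only those paths that no saturated pair can shorten. These are chordless paths of length up to $O(\log n)$, and enumerating them takes time $n^{\Theta(\log n)}$.

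We replace the enumeration by inclusion–exclusion over *non-crossing* sets of chords, which needs only matrix products. This ignores most terms of the exact formula. However, we show that any path counted wrongly splits into shorter chordless paths, and saturation has already made those rare (Theorem 3.1).

The recursion also gives structural information that simulation does not. Since it involves only pairs of vertices, the broadcast time is determined up to a polylogarithmic factor by the homomorphism counts of graphs of treewidth two (Corollary 4.7). Commute times are known to be determined exactly by the same data (see [20]).

## 2. Notations, Definitions and Preliminaries

Let $G=(V,E)$ be a simple, strongly connected digraph with $n\ge2$ vertices. An undirected edge is regarded as two opposite arcs. We put $p_{uv}=1/\deg^+(u)$ if $(u,v)\in E$, and $p_{uv}=0$ otherwise. We identify a relation with its $0/1$ matrix and write $\circ$ for the entrywise product of matrices.

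**Randomized Broadcast.** In each round, every vertex $u$ independently calls one vertex, choosing $v$ with probability $p_{uv}$. If $u$ was informed before the round, then $v$ becomes informed. Let $\mathsf{RBA}(u,v)$ be the round in which $v$ is informed when the rumor starts at $u$. As in [8], we set $\mathbf E[\mathsf{RBA}(G)]=\max_u\mathbf E[\max_v\mathsf{RBA}(u,v)]$. We write $\mathsf{RBA}_{1/n}(G)$ for the least number of rounds that informs all vertices with probability at least $1-1/n$, from every source.

**Networks.** A *network* consists of a set $U$ of $N\ge2$ nodes, a rational matrix $W\in[0,1]^{U\times U}$, and a reflexive and transitive relation $S_0$ on $U$. An *arc* is an ordered pair $e=(e^-,e^+)$ of nodes, with weight $w(e)=W(e^-,e^+)$. The pairs in $S_0$ are connections that are always available.

For a set $X$ of arcs, we write $x\leadsto_X y$ if $y$ is reachable from $x$ in $X\cup S_0$. Let $X_\alpha$ contain each arc $e$ independently with probability $\min\{1,\alpha w(e)\}$, and put
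$$\tau_\alpha(x,y)=\Pr[x\leadsto_{X_\alpha}y].$$
A *sample* is a copy of $X_1$. Throughout, we use the parameters
$$
\theta_j=2^{-7}(j!)^8,\qquad J=\lceil 2\log_2N\rceil,\qquad \lambda=2J^8,\qquad L=\lceil 2^{14}\ln N\rceil .
$$

**Routes.** Fix a relation $S$ on $U$, nodes $x,y$, and a sequence of arcs $\gamma=(e_1,\dots,e_j)$ with $j\ge0$. Repetitions are allowed. Put $e_0^+=x$ and $e_{j+1}^-=y$. A pair of *positions* $0\le a<b\le j+1$ is a *link* if $(e_a^+,e_b^-)\in S$.

We call $\gamma$ a *route* of length $j$ from $x$ to $y$ if every pair $(a,a+1)$ is a link. Its weight is $w(\gamma)=\prod_i w(e_i)$. A link $(a,b)$ with $b\ge a+2$ is a *chord*. Define
$$
R_j(x,y)=\text{total weight of the chordless routes of length $j$ from $x$ to $y$}.
$$
Then $R_0=S$, and $R_j$ vanishes on $S$ for $j\ge1$. The arcs of a chordless route are distinct, since $e_a=e_b$ with $a<b$ would make $(a-1,b)$ a chord.

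**The Recursion.** Put $C_0=Z_0=S$, and for $j\ge1$,
$$
Y_j=\sum_{m=1}^{j}C_{m-1}\,W\,Z_{j-m},\qquad C_j=-\,S\circ Y_j,\qquad Z_j=Y_j+C_j. \tag{1}
$$
For $j\ge1$, the matrix $Z_j$ vanishes on $S$ and $C_j$ vanishes outside $S$. These two conditions are the Percus–Yevick closure.

**Definition 2.1.** The *saturation* of a network is the relation $S$ produced as follows.

1. Start with $S=S_0$.
2. Compute $Z_1,\dots,Z_J$ by (1). Stop if $Z_j(x,y)<\theta_j/2$ for all $1\le j\le J$ and all $x,y$.
3. Otherwise, take the least $j$ for which this fails. Add to $S$ all pairs with $Z_j(x,y)\ge\theta_j/2$, and return to step 2.

At termination, we put $q(x,y)=1$ for $(x,y)\in S$, and $q(x,y)=\max_{1\le j\le J}Z_j(x,y)/\theta_j$ otherwise.

**Definition 2.2.** The *time network* of $G$ has node set $V\times\{0,\dots,n^2\}$. The arc from $(u,t)$ to $(v,t+1)$ has weight $p_{uv}/2$, and all other arcs have weight $0$. The relation $S_0$ consists of the pairs $((u,t),(u,t'))$ with $t\le t'$.

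The *saturation time* $\mathsf{SAT}(u,v)$ is the least $t$ such that $((u,0),(v,t))$ lies in the saturation of this network, or $n^2$ if there is no such $t$. Finally, $\mathsf{SAT}(G)=\max_{u,v}\mathsf{SAT}(u,v)$.

## 3. Counting Chordless Routes

In this section the relation $S$ is arbitrary. We make no assumption about routes with chords, whose total weight may be as large as $N^{\Omega(j)}$.

**Theorem 3.1.** *Let $j\ge1$, and suppose that all entries of $R_i$ are at most $\theta_i$ for $1\le i<j$. Then for all nodes $x,y$,*
$$
|Z_j(x,y)-R_j(x,y)|\;\le\;\frac{\theta_j}{4}\cdot\max_{1\le i<j}\frac{R_i(x,y)}{\theta_i}\;\le\;\frac{\theta_j}{4},
$$
*where the maximum is $0$ for $j=1$.*

*Proof.* The proof has three parts. We first write $Z_j$ as a sum over all routes, with integer coefficients. We then show that a route with a nonzero coefficient can be assembled from chordless routes, each attached at both ends to what was built before. Finally, we bound the coefficients.

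Fix a route $\gamma$ of length $j$. Two pairs of positions $(a,b)$ and $(c,d)$ *cross* if $a<c<b<d$ or $c<a<d<b$. Let $A$ be a set of at least two positions. Its *interior* is $A\setminus\{\min A,\max A\}$. A *diagonal* of $A$ is a link, other than $(\min A,\max A)$, between two elements of $A$ that are not consecutive in $A$. A *dissection* of $A$ is a possibly empty set of pairwise non-crossing diagonals. Put
$$
\chi(A)=\sum_{D\text{ dissection of }A}(-1)^{|D|},\qquad \chi(\gamma)=\chi(\{0,\dots,j+1\}).
$$

**Lemma 3.2.** *For $j\ge1$, we have $Y_j(x,y)=\sum_\gamma w(\gamma)\chi(\gamma)$, where the sum is over all routes of length $j$ from $x$ to $y$.*

*Proof.* A *marked route* is a route together with a set $D$ of pairwise non-crossing chords. Its weight is $(-1)^{|D|}w(\gamma)$. We show by induction that $Y_j$ is the total weight of the marked routes with $(0,j+1)\notin D$. By (1), this implies that $C_j$ counts those with $(0,j+1)\in D$, and that $Z_j$ counts all of them. The matrices $C_0=Z_0$ count the empty routes.

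Take a marked route with $(0,j+1)\notin D$. Let $m$ be the largest position with $(0,m)\in D$, or $m=1$ if there is none. No chord $(a,b)\in D$ has $a<m<b$. Hence cutting at $e_m$ gives a marked route counted by $C_{m-1}(x,e_m^-)$, the arc $e_m$, and an arbitrary marked route counted by $Z_{j-m}(e_m^+,y)$. This is a weight-preserving bijection, and summing over $m$ gives $Y_j$. ∎

An *ear scheme* is an ordered partition of $\{1,\dots,j\}$ into nonempty sets $I_1,\dots,I_r$, together with positions
$$
a_i,b_i\in\{0,j+1\}\cup I_1\cup\dots\cup I_{i-1},\qquad a_i<\min I_i,\quad b_i>\max I_i .
$$
In particular, $(a_1,b_1)=(0,j+1)$. A route *fits* the scheme if, for every $i$, its arcs at the positions $I_i$, taken in order, form a chordless route from $e_{a_i}^+$ to $e_{b_i}^-$.

**Lemma 3.3.** *If $(x,y)\notin S$ and $\chi(\gamma)\ne0$, then $\gamma$ fits some ear scheme.*

*Proof.* Let $K$ be a proper subset of the positions that contains $0$ and $j+1$. A *detour* is a sequence $a<c_1<\dots<c_k<b$ in which $k\ge1$, the ends $a,b$ lie in $K$, no $c_i$ lies in $K$, and successive terms are linked.

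It suffices to find a detour whose ends are not linked. Indeed, a shortest detour with those ends is chordless. Starting from $K=\{0,j+1\}$, we can therefore take its inner positions as the next set $I_i$, add them to $K$, and repeat.

Suppose instead that the ends of every detour are linked. We show that $\chi(\gamma)=0$. For a dissection $D$, a *$D$-detour* is a detour each of whose steps is a unit step $(c,c+1)$ or a member of $D$. One exists, because $K$ omits some position. Among the ends $(a,b)$ of $D$-detours, choose the pair with $b-a$ largest, breaking ties by the smallest $a$.

We claim that no $(c,d)\in D$ crosses $(a,b)$. By symmetry, assume $a<c<b<d$, and fix a $D$-detour with ends $a,b$. Since $(c,d)$ crosses none of its steps, $c$ is one of its inner positions. Follow this detour from $a$ to $c$, step to $d$, and take unit steps until a position in $K$ is reached. The result is a $D$-detour from $a$ to a position beyond $b$, a contradiction.

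The pair $(a,b)$ is a link, so it differs from $(0,j+1)$ and is a diagonal. By the claim, adding it to $D$ or removing it from $D$ gives another dissection. Every step of a detour has an end outside $K$, so this change leaves the set of $D$-detours unchanged, and with it the chosen pair $(a,b)$. We have thus defined a sign-reversing involution on dissections, and $\chi(\gamma)=0$. ∎

**Lemma 3.4.** *Every route of length $j\ge1$ satisfies $|\chi(\gamma)|\le4^j$. Moreover, let $I\subseteq\{1,\dots,j\}$ be such that every link within $I$ joins consecutive elements of $I$, and put $k=j-|I|$. Then $|\chi(\gamma)|\le\binom{j+k}{k}^2$.*

*Proof.* Let $m$ lie in the interior of a set $A$. Given a dissection $D$ of $A$, let $a$ be the smallest and $b$ the largest element that is either adjacent to $m$ in $A$ or joined to $m$ by a member of $D$. Put
$$
A_1=A\cap[a,m],\qquad A_2=A\cap[m,b],\qquad A_3=\{c\in A: c\le a\text{ or }c\ge b\}.
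$$
Given $a$ and $b$, the dissection $D$ must contain those of $(a,m)$ and $(m,b)$ whose ends are not consecutive in $A$. The rest of $D$ consists of arbitrary dissections of $A_1$, $A_2$ and $A_3$, and optionally the pair $(a,b)$ if that is a diagonal of $A$. When this option exists, the contributions cancel. Therefore
$$
\chi(A)=\sum_{(a,b)}\pm\,\chi(A_1)\,\chi(A_2)\,\chi(A_3), \tag{2}
$$
where the sum is over some of the pairs $a<m<b$ in $A$. The interiors of $A_1,A_2,A_3$ partition the interior of $A$ with $m$ removed.

Let $Q=\{1,\dots,j\}\setminus I$. Starting with the set of all positions, apply (2) repeatedly, always at the smallest interior element that lies in $Q$. This expresses $\chi(\gamma)$ as a sum of signed products of numbers $\chi(A)$, where each $A$ has its interior in $I$.

*Each product has absolute value at most $1$.* By the assumption on $I$, every diagonal of such a set $A$ has an end at $\min A$ or $\max A$. Write these diagonals as $(\min A,c)$ for $c\in F$ and $(c',\max A)$ for $c'\in F'$. Two of them cross exactly when $c'<c$. If $F$ is empty, then $\chi(A)\in\{0,1\}$. Otherwise, fix $B\subseteq F'$. The signed count of the compatible subsets of $F$ is $1$ if $B$ has an element below $\min F$, and $0$ if not. Hence
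$$
\chi(A)=\sum_{B\subseteq F'}(-1)^{|B|}-\sum_{B\subseteq F'\cap[\min F,\infty)}(-1)^{|B|},
$$
which is a difference of two numbers in $\{0,1\}$.

*There are few products.* Each product is specified by the intervals $(a_m,b_m)$ chosen for $m\in Q$. After a use of (2), later intervals lie within $[a,m]$, lie within $[m,b]$, or differ from $(a,b)$ and have no end strictly between $a$ and $b$. By induction, the $k$ intervals are distinct and non-crossing, and $(a_m,b_m)$ is the smallest one that has $m$ strictly inside. So the unlabeled family of intervals determines the product.

By matching brackets, a non-crossing family is determined by its multisets of left and right ends. Each multiset has $k$ elements drawn from $j$ possible values. This gives at most $\binom{j+k}{k}^2$ products.

For the first assertion, take $I=\emptyset$. The family then consists of $j$ distinct non-crossing intervals of length at least $2$, so it forms a triangulation of the $(j+2)$-gon. There are at most $4^j$ triangulations. ∎

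We can now complete the proof of Theorem 3.1. Both $Z_j$ and $R_j$ vanish on $S$, so assume $(x,y)\notin S$. Then $Z_j(x,y)=Y_j(x,y)$. A chordless route has $\chi=1$, and a route that fits a scheme with $r=1$ is chordless. By Lemmas 3.2 and 3.3, the error is at most the sum of $w(\gamma)|\chi(\gamma)|$ over all schemes with $r\ge2$ and all routes that fit them.

Fix such a scheme. Put $j_i=|I_i|$, $k=j-\max_i j_i$ and $M=j!/\prod_i j_i!$. Then
$$
M\ge\binom jk,\qquad M\ge2^k,\qquad M\ge\frac{j!}{(j-r+1)!}\ge\Big(\frac je\Big)^{r-1}. \tag{3}
$$
For the second bound, sort the $j_i$ in decreasing order and use $\binom{j_1+\dots+j_i}{j_i}\ge2^{j_i}$ for $i\ge2$. For the third, use $a!\,b!\le(a+b-1)!$ for $a,b\ge1$, and note that the largest $r-1$ factors of $j!$ have geometric mean at least $(j!)^{1/j}\ge j/e$.

Apply Lemma 3.4 with $I$ a largest part of the scheme. If $k\le j/2$, then $\binom{j+k}{k}\le2^k\binom jk\le M^2$. If $k>j/2$, then $4^j\le M^4$. In both cases $|\chi(\gamma)|\le M^4$.

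Next we bound the total weight of the routes that fit the scheme. Sum over the arcs at the positions $I_r$ first, then over those at $I_{r-1}$, and so on, keeping only the conditions in the definition of fitting. At each stage the two endpoints are fixed by $x$, $y$ or arcs not yet summed. So each sum is an entry of $R_{j_i}$, where $j_i<j$. Writing $\rho=\max_{1\le i<j}R_i(x,y)/\theta_i$, the total weight is at most
$$
R_{j_1}(x,y)\prod_{i\ge2}\theta_{j_i}\;\le\;\rho\,\theta_j\,2^{-7(r-1)}M^{-8}.
$$

For given $r$ there are at most $j^{r-1}$ sequences $(j_1,\dots,j_r)$. Each has $M$ ordered partitions and at most $j^{2(r-1)}$ choices of the positions $a_i,b_i$. The powers of $M$ combine to $M^{1+4-8}=M^{-3}$. By (3), the error is therefore at most
$$
\rho\,\theta_j\sum_{r\ge2}2^{-7(r-1)}j^{3(r-1)}\Big(\frac ej\Big)^{3(r-1)}
=\rho\,\theta_j\sum_{r\ge2}\Big(\frac{e^3}{128}\Big)^{r-1}\le\frac{\rho\,\theta_j}{4}. \qquad\blacksquare
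$$

## 4. Bounds on the Broadcast Time and Applications

### 4.1. Percolation

Let $S$ be the saturation of a network. We call a random set $X$ of arcs *thin* if every chordless route $\gamma$ of length $j$, taken with respect to $S$, lies in $X$ with probability at most $\lambda^{-j}w(\gamma)$. For example, $X_{1/\lambda}$ is thin.

**Theorem 4.1.** *For any network, the saturation $S$ and the numbers $q(x,y)$ can be computed in deterministic polynomial time. They have the following properties.*

(a) *Let $X$ be the union of $L$ independent samples. With probability at least $1-N^{-6}$, we have $x\leadsto_Xy$ for all $(x,y)\in S$.*

(b) *If $X$ is thin and $(x,y)\notin S$, then $\Pr[x\leadsto_Xy]\le1/64$.*

(c) *For all nodes $x,y$, we have $\ \tau_{1/\lambda}(x,y)-N^{-1}\le q(x,y)\le\tau_{2L}(x,y)+N^{-6}$.*

*Proof.* Every iteration but the last adds a new pair. So there are at most $N^2$ iterations, each using $O(J^2)$ matrix products. If $d$ is a common denominator of the weights, then the entries of $Y_j$ are multiples of $d^{-j}$. By Lemmas 3.2 and 3.4, they have absolute value at most $(4N^2)^j$. Hence exact arithmetic takes polynomial time.

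For the probabilistic statements we need a second moment bound, which holds for any relation $S$.

**Lemma 4.2.** *Suppose that all entries of $R_i$ are at most $\theta_i$ for $1\le i<j$, and put $R=R_j(x,y)$. Then a sample contains a route from $x$ to $y$ with probability at least $R/(R+2^8\theta_j)$.*

*Proof.* We may assume $R>0$. Let $\xi$ be the number of chordless routes of length $j$ from $x$ to $y$ in the sample, so that $\mathbf E[\xi]=R$.

Fix one such route $\gamma$, and consider the routes $\gamma'$ that share exactly $f\ge1$ arcs with it. There are $\binom jf$ choices for the positions of the shared arcs in $\gamma'$, and at most $j!/(j-f)!$ ways to fill them. The remaining arcs of $\gamma'$ form $f+1$ chordless routes with prescribed endpoints, whose lengths satisfy $g_0+\dots+g_f=j-f$. Their total weight is at most $\prod_i(g_i!)^8\le((j-f)!)^8$. Thus, conditionally on $\gamma$ being in the sample, the expectation of $\xi$ is at most
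$$
R+\sum_{f=1}^j\binom jf\frac{j!}{(j-f)!}\,((j-f)!)^8\;\le\;R+(j!)^8\sum_{f\ge1}\frac1{f!}\;\le\;R+2^8\theta_j .
$$
Hence $\mathbf E[\xi^2]\le R(R+2^8\theta_j)$, and the lemma follows from $\Pr[\xi>0]\ge\mathbf E[\xi]^2/\mathbf E[\xi^2]$. ∎

*Proof of (a).* Consider an iteration that selects the index $j$. All entries of $Z_i$ are below $\theta_i/2$ for $1\le i<j$. By induction on $i$, Theorem 3.1 shows that all entries of these $R_i$ are at most $\frac34\theta_i$. One more application shows that every added pair has $R_j(x,y)\ge\theta_j/4$.

By Lemma 4.2, a sample contains a route for such a pair with probability at least $2^{-11}$. Here routes are taken with respect to the relation at the start of the iteration. The sequence of relations is deterministic, so a union bound applies. With probability at least $1-N^2(1-2^{-11})^L\ge1-N^{-6}$, the set $X$ contains such a route for every pair that is ever added. Each route uses only arcs of $X$ and pairs that were already in $S$. Statement (a) follows by induction over the iterations.

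*Proof of (b).* From now on, $S$ is the final relation. As above, all entries of $R_j$ are at most $\frac34\theta_j$ for $1\le j\le J$. Fix $(x,y)\notin S$ and put $\rho=\max_{1\le j\le J}R_j(x,y)/\theta_j$.

Suppose that $x\leadsto_Xy$. Since $S_0\subseteq S$ is reflexive and transitive, $X$ contains a route from $x$ to $y$. A shortest such route is chordless and has positive length. If it is longer than $J$, then its first $J$ arcs form a chordless route from $x$ to some node. Since $\theta_j\lambda^{-j}\le2^{-7-j}$ for $j\le J$, we get
$$
\Pr[x\leadsto_Xy]\;\le\;\sum_{j=1}^J\rho\,\theta_j\lambda^{-j}+N\theta_J\lambda^{-J}\;\le\;2^{-7}\Big(\rho+\frac1N\Big)\;\le\;\frac1{64}. \tag{4}
$$

*Proof of (c).* The set $X_{2L}$ stochastically dominates the union of $2L$ independent samples. For pairs in $S$, the statement therefore follows from (a).

For $(x,y)\notin S$, write $q=q(x,y)$. Theorem 3.1 gives $|q-\rho|\le\rho/4$, so the left inequality follows from (4). By Lemma 4.2, a sample contains a route from $x$ to $y$ with probability at least $\rho/257\ge2^{-9}q$. Use $L$ samples to connect all pairs of $S$, and $L\ge2^{11}$ further samples to find such a route. Since $0\le q\le1/2$, we obtain
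$$\tau_{2L}(x,y)\ge(1-N^{-6})(1-e^{-4q})\ge q. \qquad\blacksquare$$

### 4.2. Randomized Broadcast

The time network has $N=n(n^2+1)$ nodes, so $\lambda=O(\log^8n)$ and $L=O(\log n)$. We can now prove the main result.

**Theorem 4.3.** *For any strongly connected digraph $G$ and any vertices $u\ne v$,*
$$
\Pr\Big[\mathsf{RBA}(u,v)<\frac{\mathsf{SAT}(u,v)}{2\lambda}\Big]\le\frac1{64},
\qquad
\Pr\big[\mathsf{RBA}(u,v)>6L\cdot\mathsf{SAT}(u,v)\big]\le n^{-3}.
$$
*Consequently, both $\mathbf E[\mathsf{RBA}(G)]$ and $\mathsf{RBA}_{1/n}(G)$ lie between $\mathsf{SAT}(G)/(4\lambda)$ and $12L\cdot\mathsf{SAT}(G)$. The same bounds relate $\mathbf E[\mathsf{RBA}(u,v)]$ to $\mathsf{SAT}(u,v)$. All these quantities can therefore be approximated within a factor $O(\log^9n)$ in deterministic polynomial time.*

*Proof.* Let $t=\mathsf{SAT}(u,v)$. Every pair in $S$ is connected by arcs of positive weight and pairs of $S_0$, so $t\ge1$.

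*Lower bound.* Put $k=\lfloor(t-1)/(2\lambda)\rfloor$. For each round $i\le k$ and each vertex $z$, independently choose a uniform time $s\in\{2\lambda(i-1),\dots,2\lambda i-1\}$. If $z$ calls $z'$ in round $i$, put the arc from $(z,s)$ to $(z',s+1)$ into $X$.

Each arc $e$ lies in $X$ with probability at most $w(e)/\lambda$. Distinct arcs belonging to the same pair $(z,i)$ exclude each other, and different pairs $(z,i)$ are independent. Hence $X$ is thin.

If $\mathsf{RBA}(u,v)\le k$, then $(u,0)\leadsto_X(v,t-1)$. This pair is not in $S$, so the event has probability at most $1/64$ by Theorem 4.1(b). The first inequality follows because $k+1\ge t/(2\lambda)$.

*Upper bound.* Suppose first that $((u,0),(v,t))\in S$. Divide the rounds into blocks of length $6L$, numbered from $0$. For each vertex $z$ and each block $s<n^2$, extend the calls of $z$ in that block to an infinite sequence of independent calls. Let $K_{z,s}$ be independent Poisson variables with mean $L$. Put the arc from $(z,s)$ to $(z',s+1)$ into $X$ if $z'$ occurs among the first $K_{z,s}$ terms of the sequence.

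By Poisson splitting, the arcs are present independently, with probabilities
$$1-e^{-Lp_{zz'}}\ge1-(1-p_{zz'}/2)^L.$$
So $X$ dominates the union of $L$ samples. By Theorem 4.1(a), we have $(u,0)\leadsto_X(v,t)$ with probability at least $1-N^{-6}$.

Moreover, all $K_{z,s}$ are at most $6L$ with probability at least $1-N2^{-6L}$. In that case every arc of $X$ is an actual call made in its block. When both events hold, $v$ is informed within $t$ blocks. The total failure probability is less than $n^{-3}$.

If $((u,0),(v,t))\notin S$, then $t=n^2$. Take a path from $u$ to $v$ with fewer than $n$ arcs, and allot $6Ln$ rounds to each arc in turn. The probability that some arc is not called during its period is at most $ne^{-6L}\le n^{-3}$.

*Consequences.* The lower bounds follow from the first inequality. By the second inequality and a union bound, a period of $6L\cdot\mathsf{SAT}(G)$ rounds informs all vertices with probability at least $1-n^{-2}$. Disjoint periods are independent, so the expected number of periods needed is at most $2$. The argument for a single pair is the same. ∎

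**Remark 4.4.** The proof also covers push–pull on undirected graphs, where a call carries the rumor in both directions. Give the arcs of the time network the weights $(p_{uv}+p_{vu})/4$.

For the upper bound, double the block length, and use one half of each block for pushing and the other for pulling. For the lower bound, replace $2\lambda$ by $4\lambda$, and let each call create both of its arcs at the same time $s$. Pairs in $S$ never go backwards in time, so no route contains both arcs of one call. A union bound over which endpoint makes each call then shows that $X$ is thin.

### 4.3. Applications

Ding, Lee and Peres [6] approximate the cover time of any connected undirected graph within a constant factor in deterministic polynomial time. Together with Theorem 4.3, this evaluates the quotient studied in [8] on each individual graph.

**Corollary 4.5.** *For any connected undirected graph, $\mathcal R(G)=\mathsf{COV}(G)/\mathbf E[\mathsf{RBA}(G)]$ can be approximated within a factor $O(\log^9n)$ in deterministic polynomial time.*

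Next, consider a digraph on $n$ vertices with rational transmission probabilities $w(e)$. For a seed set $A$, let $\sigma_\alpha(A)$ be the expected number of vertices reachable from $A$ in $X_\alpha$. This is the expected outbreak size of an epidemic with independent transmissions. If $y\ne x$ is reachable from $x$ along arcs of positive weight, define the threshold $\alpha_c(x,y)=\inf\{\alpha:\tau_\alpha(x,y)\ge1/2\}$.

**Corollary 4.6.** *In deterministic polynomial time, one can approximate $\alpha_c(x,y)$ within a factor $O(\log^9n)$, and compute a number $\hat\sigma$ with*
$$\sigma_{1/\lambda}(A)-1\le\hat\sigma\le\sigma_{2L}(A)+1,$$
*where $\lambda=O(\log^8n)$ and $L=O(\log n)$.*

*Proof.* For $\hat\sigma$, add a new node that is joined to all of $A$ by pairs of $S_0$, and sum Theorem 4.1(c) over the target vertices.

For the threshold, fix $\alpha$. Let $S_0$ be reachability along arcs with $\alpha w(e)\ge1$. Give these arcs weight $0$, and give all other arcs weight $\alpha w(e)$. By Theorem 4.1, $(x,y)\in S$ implies $\alpha_c\le L\alpha$, and $(x,y)\notin S$ implies $\alpha_c\ge\alpha/\lambda$.

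The second case occurs when $\alpha<1/(2Ln^2)$, because $\alpha_c\ge1/(2n^2)$. The first case occurs when $1/\alpha$ is at most the least positive weight. Trying the powers of two across this range, we find consecutive ones with different outcomes. They determine $\alpha_c$ within a factor $2L\lambda$. ∎

For the last application, recall that the *coherent algebra* of a graph is the smallest linear space of matrices that contains the identity, the all-ones matrix and the adjacency matrix, and is closed under transposition, matrix products and entrywise products. The two-dimensional Weisfeiler–Leman algorithm fails to distinguish two graphs exactly when there is a linear bijection between their coherent algebras that respects these operations and matches the adjacency matrices. For undirected graphs, this is equivalent to receiving equally many homomorphisms from every graph of treewidth at most two [5, 7].

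**Corollary 4.7.** *Let $G$ and $G'$ be connected undirected graphs that receive equally many homomorphisms from every graph of treewidth at most two. Then $\mathsf{SAT}(G)=\mathsf{SAT}(G')$. In particular, their broadcast times agree up to a factor $O(\log^9n)$.*

*Proof.* A coherent algebra has a basis of $0/1$ matrices that partition the pairs of vertices. The bijection respects entrywise products, so it maps one such basis to the other. Hence it commutes with applying any function entrywise, and it preserves the set of entries of a matrix. The diagonal matrices of degrees correspond to each other, and therefore so do the transition matrices $(p_{uv})$.

View the matrices of the two time networks as block matrices indexed by pairs of times. The blocks of $W$ and $S_0$ correspond. Definition 2.1 uses only sums, matrix products, entrywise operations and tests on the set of entries. So the blocks of $S$ correspond after every iteration. The two matrices of saturation times then correspond as well, and they have the same maximum. ∎

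Treewidth two cannot be lowered to one. All cubic graphs on $n$ vertices receive equally many homomorphisms from each tree. However, the broadcast time is $O(\log n)$ on a cubic expander and $\Omega(n)$ on the prism $C_{n/2}\times K_2$.

### 4.4. Discussion

Both factors in Theorem 4.3 are attained up to constants.

On the star, routes of length one already force $\mathsf{SAT}(G)\le n+1$, while the broadcast time is $\Theta(n\log n)$.

On the complete graph, consider the first iteration that adds a pair whose times differ by at most $t$. Routes for that pair use only pairs of $S_0$, so their total weight is at most $\binom tj/(n-1)$. This must be at least $\theta_j/4$. Therefore
$$\frac{n-1}{2^9}\le \frac{t^j}{(j!)^9}\le e^{9t^{1/9}}.$$
It follows that $\mathsf{SAT}(K_n)=\Omega(\log^9n)$, while the broadcast time is $\Theta(\log n)$.

A better ratio thus requires a change in the parameter itself. The factor $\log^8n$ comes entirely from the growth of $\theta_j$, which pays for the number of ear schemes and the size of $\chi$. We have not optimized its exponent.

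## 5. Conclusion

The cover time captures the broadcast time on dense graphs, but not in general [8]. We have shown that the saturation time captures it on all graphs, directed or undirected, and that it can be computed in deterministic polynomial time. The same recursion locates percolation thresholds and bounds outbreak sizes in arbitrary networks.

Our result is the counterpart for broadcasting of Matthews' bound for the cover time, with a larger power of the logarithm. It does not reach the constant factor that Ding, Lee and Peres obtained for the cover time. We do not know whether a deterministic polynomial-time algorithm can achieve a constant factor, or whether Corollary 4.7 holds with one.

## References

[1] A. K. Chandra, P. Raghavan, W. L. Ruzzo, R. Smolensky, and P. Tiwari. The electrical resistance of a graph captures its commute and cover times. *Computational Complexity* 6, 1997.

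[2] F. Chierichetti, G. Giakkoupis, S. Lattanzi, and A. Panconesi. Rumor spreading and conductance. *J. ACM* 65, 2018.

[3] Y. C. Chiew and E. D. Glandt. Percolation behaviour of permeable and of adhesive spheres. *J. Phys. A* 16, 1983.

[4] A. Coniglio, U. De Angelis, and A. Forlani. Pair connectedness and cluster size. *J. Phys. A* 10, 1977.

[5] H. Dell, M. Grohe, and G. Rattan. Lovász meets Weisfeiler and Leman. In *Proc. ICALP*, 2018.

[6] J. Ding, J. R. Lee, and Y. Peres. Cover times, blanket times, and majorizing measures. *Ann. of Math.* 175, 2012.

[7] Z. Dvořák. On recognizing graphs by numbers of homomorphisms. *J. Graph Theory* 64, 2010.

[8] R. Elsässer and T. Sauerwald. Cover time and broadcast time. In *Proc. STACS*, pages 373–384, 2009.

[9] U. Feige, D. Peleg, P. Raghavan, and E. Upfal. Randomized broadcast in networks. *Random Structures & Algorithms* 1, 1990.

[10] W. Feng, Y. Fu, and H. Guo. Approximating two-terminal network reliability. arXiv:2608.02523, 2026.

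[11] G. Giakkoupis. Tight bounds for rumor spreading with vertex expansion. In *Proc. SODA*, 2014.

[12] S. Jansen, L. Kolesnikov, and K. Matzke. The direct-connectedness function in the random connection model. arXiv:2010.03826, 2020.

[13] J. Kahn, J. H. Kim, L. Lovász, and V. H. Vu. The cover time, the blanket time, and the Matthews bound. In *Proc. FOCS*, 2000.

[14] B. Karrer and M. E. J. Newman. A message passing approach for general epidemic models. *Phys. Rev. E* 82, 2010.

[15] T. Kuna and D. Tsagkarogiannis. Convergence of density expansions of correlation functions and the Ornstein–Zernike equation. arXiv:1611.01716, 2016.

[16] R. Lyons, R. Pemantle, and Y. Peres. Resistance bounds for first-passage percolation and maximum flow. *J. Combin. Theory Ser. A* 86, 1999.

[17] P. Matthews. Covering problems for Markov chains. *Ann. Probab.* 16, 1988.

[18] J. Park and H. T. Pham. A proof of the Kahn–Kalai conjecture. *J. Amer. Math. Soc.* 37, 2024.

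[19] J. K. Percus and G. J. Yevick. Analysis of classical statistical mechanics by means of collective coordinates. *Phys. Rev.* 110, 1958.

[20] G. Rattan and T. Seppelt. Weisfeiler–Leman and graph spectra. arXiv:2103.02972, 2021.

[21] A. A. Razborov. Lower bounds on the monotone complexity of some Boolean functions. *Dokl. Akad. Nauk SSSR* 281, 1985.

[22] B. Rossman. The monotone complexity of $k$-clique on random graphs. *SIAM J. Comput.* 43, 2014.

[23] P. L. Simon and I. Z. Kiss. On bounding exact models of epidemic spread on networks. arXiv:1704.01726, 2017.

[24] G. Stell. The Percus–Yevick equation for the radial distribution function of a fluid. *Physica* 29, 1963.
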